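\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Sharp estimates of $G$-capacities of balls and the extension to local limit theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For isotropic $G$ in any dimension, we prove sharp two-sided bounds for the $G$-capacity of a centered ball of arbitrary radius, and a two-term expansion for small balls. For arbitrary uniformly elliptic $G$, we then prove a local limit theorem for random walks under sublinear expectation, with a sharp moment condition. This settles a conjecture of Armstrong and Zeitouni.
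\end{abstract}

\section{Introduction}

In Peng's theory of sublinear expectations \cite{Peng}, the Gaussian law is replaced by the $G$-normal distribution. In one dimension it is generated by the $G$-heat equation, or Barenblatt equation,
\begin{equation}\label{one}
\partial_tu=\tfrac12\big((\partial_{xx}^2u)^+-\sigma^2(\partial_{xx}^2u)^-\big),\qquad 0<\sigma<1 .
\end{equation}
Let $c_\sigma$ be the corresponding capacity. Hu and Sun \cite[Theorem 4.2]{HS} used an explicit self-similar solution, with exponent $\lambda=\lambda_\sigma\in(0,\frac12)$, to show that for small $\ep$
\[
C^{-1}\ep^{2\lambda}|\ln\ep|^{-\lambda}\le c_\sigma([-\ep,\ep])\le C\ep^{2\lambda}.
\]
More follows from the large-time theory of Kamin, Peletier and V\'azquez \cite{KPV}, which Armstrong and Trokhimtchouk \cite{AT} extended to all homogeneous uniformly parabolic equations. Their theorems imply that $\ep^{-2\lambda}c_\sigma([-\ep,\ep])$ has a positive limit. They give no rate of convergence, and we know of none in later work on this equation; see \cite{HV} and the review in \cite{PQR}.

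Our first purpose is to determine the rate and the next term. We find constants $\frac1{10\lambda}\le\tau\le\kappa$, depending only on $\sigma$, such that
\[
\Big(\frac{\kappa\ep^2}{1+\kappa\ep^2}\Big)^{\lambda}\le c_\sigma([-\ep,\ep])\le\Big(\frac{\kappa\ep^2}{1+\tau\ep^2}\Big)^{\lambda}\qquad\text{for every }\ep>0,
\]
and
\[
c_\sigma([-\ep,\ep])=(\kappa\ep^2)^\lambda\big(1-\lambda\tau\ep^2+o(\ep^2)\big)\qquad\text{as }\ep\to0 .
\]
So the relative error of the leading term has order exactly $\ep^2$. Theorem \ref{main1} proves this for every isotropic $G$ in every dimension, and gives the expansion for balls with any center. The key fact is that $c_\sigma([-t^{-1/2},t^{-1/2}])^{-1/\lambda}$ is convex in $t$. We obtain it by Sturm's method of intersection comparison (see \cite{Gal}). The constant $\tau$ is a time shift, as linear stability analysis suggests \cite{Bar}. For porous medium equations, a related use of convexity and delays appears in \cite{DT}.

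It is natural to ask whether the exact asymptotics survive when the $G$-normal variable is replaced by a sum of $n$ steps, each with a law chosen adaptively from a family $\mathcal P$. Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed that such a sum can be near the origin with probability much larger than $n^{-1/2}$. For bounded steps, under a reachability assumption, Armstrong and Zeitouni \cite[Theorem 2.7]{AZ} determined the maximal probability up to constant factors. After that theorem they conjectured a full local limit theorem for uniformly elliptic $\mathcal P$, noting that a regularity theory for the discrete equation was missing.

Our second purpose is to prove such a theorem (Theorem \ref{main2}). It holds in all dimensions, for arbitrary uniformly elliptic $\mathcal P$, lattice or not. It requires bounded moments of some order $p>\max\{2,2\lambda\}$, and it can fail when $p=\max\{2,2\lambda\}$. For closed balls, the answer to the conjecture is as follows.
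\begin{itemize}
\item It is true for the full class of laws with bounded steps and covariance between $\sigma^2I$ and $I$, where $\sigma<1$.
\item It is true for every nonlattice family and all but countably many radii. Exceptional radii can occur.
\item For lattice families it needs a periodic correction.
\end{itemize}
We do not obtain closed formulas for $\kappa$ and $\tau$, nor a rate in Theorem \ref{main2}.

Section \ref{s2} recalls the known results that we use. Section \ref{s3} treats $G$-capacities of balls, and Section \ref{s4} treats the local limit theorem. The lemmas of these two sections are proved in Section \ref{s5}.

\section{Basic Settings}\label{s2}

We write $B_r(x)$ for the closed ball in $\R^d$, with $B_r=B_r(0)$ and $B_0(x)=\{x\}$. The supremum norm is $\|\cdot\|$, and $C$ denotes constants that may change from line to line.

Let $\sigma>0$, and let $\Sigma$ be a nonempty bounded set of symmetric matrices $Q\ge\sigma^2I$. Consider
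\begin{equation}\label{heat}
\partial_tu=G(D^2u),\qquad G(M)=\tfrac12\sup_{Q\in\Sigma}\tr(QM).
\end{equation}
For bounded uniformly continuous $g$, let $S_tg$ be the bounded solution with initial value $g$. The operator $S_t$ is monotone and sublinear. It commutes with translations, with adding constants and with parabolic scaling. Also $\|S_tg-g\|\le C\sqrt t\,\Lip(g)$; see \cite{Peng}.

\begin{definition}
The $G$-capacity of a compact set $K$ is
\[
c_G(K)=\inf\{S_1\phi(0):\ \phi\ge I_K,\ \phi\text{ bounded and Lipschitz}\}.
\]
For equation \eqref{one} this is $c_\sigma(K)$.
\end{definition}

We use the following standard facts \cite{Kry,Wang}. Solutions of \eqref{heat} obey the interior Evans--Krylov $C^{1+\alpha/2,2+\alpha}$ estimate for all sufficiently small $\alpha>0$. In particular, $U(t)=S_tg$ satisfies
\begin{equation}\label{EK}
\Lip(U(t))\le \frac{C\|g\|}{\sqrt t},\qquad
[D^2U(t)]_{\alpha}+\sup_{r>0}\frac{\|\partial_tU(t+r)-\partial_tU(t)\|}{r^{\alpha/2}}\le\frac{C\|g\|}{t^{1+\alpha/2}} .
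\end{equation}
The difference of two solutions solves a linear uniformly parabolic equation with bounded measurable coefficients and no lower order terms. Hence the strong maximum principle and the Krylov--Safonov Harnack inequality apply to it.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{AT}}]\label{AT}
There are a unique $\lambda>0$ and a unique positive function $P$, with $P(0)=1$ and Gaussian decay, such that $\Phi(t,x)=t^{-\lambda}P(x/\sqrt t)$ solves \eqref{heat}. If $g\ge0$ is continuous with compact support, then there is $L\ge0$ such that $t^\lambda S_tg(\sqrt t\,x)\to LP(x)$ locally uniformly as $t\to\infty$.
\end{theorem}

By the interior estimate, $\|P\|_{C^{2,\alpha}(B_1(x))}$ also has Gaussian decay in $x$. The profile satisfies
\begin{equation}\label{prof}
\mathcal LP=0,\qquad\text{where }\mathcal LF:=G(D^2F)+\tfrac12x\cdot DF+\lambda F .
\end{equation}
Since $S_t$ dominates a Gaussian semigroup, $\lambda\le d/2$. For \eqref{one}, uniqueness shows that $\lambda=\lambda_\sigma$ and that $P$ is a multiple of the explicit profile of \cite{HS}.

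\section{Sharp Estimates of $G$-capacities of Balls}\label{s3}

In this section $G$ is isotropic, that is, $G(OMO^{\mathsf T})=G(M)$ for all orthogonal $O$. We normalize it so that $G(e\otimes e)=\frac12$ for unit vectors $e$. This includes \eqref{one}. By uniqueness $P$ is radial, and we write radial functions as functions of $r=|x|$.

\begin{theorem}\label{main1}
There are constants $\frac1{10\lambda}\le\tau\le\kappa<\infty$ with the following properties.

\textnormal{(i)} The function $y(t)=c_G(B_{1/\sqrt t})^{-1/\lambda}$ is convex on $(0,\infty)$, and for every $\ep>0$
\begin{equation}\label{two}
\Big(\frac{\kappa\ep^2}{1+\kappa\ep^2}\Big)^{\lambda}\le c_G(B_\ep)\le\Big(\frac{\kappa\ep^2}{1+\tau\ep^2}\Big)^{\lambda}.
\end{equation}

\textnormal{(ii)} As $\ep\to0$, uniformly in $a\in\R^d$,
\begin{equation}\label{exp}
c_G(B_\ep(a))=(\kappa\ep^2)^\lambda\Big(P(a)+\tau\ep^2\,G(D^2P(a))+o(\ep^2)\Big).
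\end{equation}
At $a=0$ the bracket equals $1-\lambda\tau\ep^2+o(\ep^2)$.
\end{theorem}

Thus the upper bound in \eqref{two} is exact to second order as $\ep\to0$. The lower bound is asymptotically exact both as $\ep\to0$ and as $\ep\to\infty$.

\begin{notation}
Let $\phi_j(x)=\min\{1,(1-j(|x|-1))^+\}$, and let $u(t,x)$ be the decreasing limit of $S_t\phi_j(x)$ as $j\to\infty$.
\end{notation}

The function $u$ is radial, and by the interior estimate it solves \eqref{heat} for $t>0$. Every Lipschitz function above $I_{B_1}$ lies above $\phi_j$ for large $j$. Scaling therefore gives
\begin{equation}\label{cu}
c_G(B_\ep(a))=u(\ep^{-2},a/\ep).
\end{equation}
The proof of Theorem \ref{main1} rests on two lemmas, proved in Subsections \ref{p1} and \ref{p2}.

\begin{lemma}\label{tail}
We have $P'(r)<0$ for $r>0$, and $-P'(r)/P(r)=r+O(1)$ as $r\to\infty$. Moreover $0<u(t,r)\le\Phi(1+t,r)/P(1)$ and $u(0+,0)=1$. For each fixed $t>0$, $u(t,r)/\Phi(t,r)\to\infty$ as $r\to\infty$.
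\end{lemma}

\begin{lemma}\label{sturm}
Let $A>0$, $s\ge0$, $\bar t>0$, and put $w(t,r)=u(t,r)-A\Phi(t+s,r)$. Traverse the broken line
\[
\{(t,0):0<t\le\bar t\}\cup\{(\bar t,r):r\ge0\}
\]
first with increasing $t$ and then with increasing $r$. There are no three points on it, in this order, at which $w$ is respectively positive, negative and positive.
\end{lemma}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main1}}}]
By \eqref{cu}, $y(t)=u(t,0)^{-1/\lambda}$. This function is nondecreasing, and $y(0+)=1$.

\textbf{Step 1: A lower envelope.} Take $s=0$ and $0<A<t_1^\lambda u(t_1,0)$. Then $w(t_1,0)>0$. By Lemma \ref{tail}, for each $t$ we also have $w(t,r)>0$ for large $r$. Lemma \ref{sturm} gives $w\ge0$ for $t\ge t_1$. Letting $A$ increase, we obtain
\begin{equation}\label{low}
u(t,r)\ge t_1^\lambda u(t_1,0)\,\Phi(t,r)\qquad\text{for }t\ge t_1 .
\end{equation}
So $t^\lambda u(t,0)$ is nondecreasing. It is bounded by Lemma \ref{tail}, and we call its limit $\kappa^\lambda$. Equivalently, $y(t)/t$ decreases to $1/\kappa$.

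\textbf{Step 2: Convexity.} Since $y$ is nondecreasing and $y(t)/t$ is nonincreasing, every chord of $y$ has nonnegative slope and intercept. Suppose that $t_1<t_2<t_3$ and that $y(t_2)$ lies above the chord over $[t_1,t_3]$. Add a small positive multiple of $1+t$ to this chord. This gives a line $\ell(t)=(t+s)/k$, with $s,k>0$, such that $y<\ell$ at $t_1,t_3$ and $y>\ell$ at $t_2$. For $A=k^\lambda$ we have $w(t,0)=y(t)^{-\lambda}-\ell(t)^{-\lambda}$, which contradicts Lemma \ref{sturm}. Hence $y$ is convex.

The function $y(t)-t/\kappa$ is convex, nonnegative and $o(t)$. So it decreases from $1$ to a limit $\tau/\kappa\in[0,1]$. Therefore
\begin{equation}\label{asym}
t+\tau\le\kappa y(t)\le t+\kappa,\qquad u(t,0)=\kappa^\lambda\big(t+\tau+o(1)\big)^{-\lambda}.
\end{equation}
This proves (i), apart from the lower bound on $\tau$.

\textbf{Step 3: An upper envelope.} Fix $s>\tau$ and put $A(t)=(t+s)^\lambda u(t,0)$. By \eqref{asym}, $A(t)\to\kappa^\lambda$, and $A(t_1)>\kappa^\lambda$ for some $t_1$. So $A(t_0)<A(t_1)$ for all large $t_0$. If $A(t_0)<A<A(t_1)$, then $w(t_1,0)>0>w(t_0,0)$, and Lemma \ref{sturm} gives $w\le0$ for $t\ge t_0$. Hence, for all large $t_0$,
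\begin{equation}\label{up}
u(t,r)\le A(t_0)\,\Phi(t+s,r)\qquad\text{for }t\ge t_0 .
\end{equation}
In particular, \eqref{low} and \eqref{up} give
\begin{equation}\label{sand}
P\Big(\frac r{\sqrt t}\Big)\le\frac{u(t,r)}{u(t,0)}\le P\Big(\frac r{\sqrt{t+s}}\Big),
\end{equation}
where the first inequality holds for all $t$ and the second for large $t$.

\textbf{Step 4: The lower bound on $\tau$.} Let $b\in(0,1)$. The ball $B_1$ contains $B_{1-b}(be)$. By scaling and \eqref{sand}, for $r>b$ and large $t$,
\[
u\big(t(1-b)^{-2},0\big)\,P\Big(\frac{r-b}{\sqrt t}\Big)\le u(t,r)\le u(t,0)\,P\Big(\frac r{\sqrt{t+s}}\Big).
\]
Take $r=bt/s$ and let $t\to\infty$. The two arguments $r_1,r_2$ of $P$ tend to infinity, their difference tends to $0$, and $r_2^2-r_1^2\to b^2/s$. By Lemma \ref{tail}, $P(r_1)/P(r_2)\to e^{b^2/(2s)}$. Thus $(1-b)^{2\lambda}e^{b^2/(2s)}\le1$. Choosing $b=0.7$ and letting $s\downarrow\tau$ gives
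\[
\tau\ge\frac{0.49}{4\lambda\ln(10/3)}>\frac1{10\lambda}.
\]

\textbf{Step 5: The expansion.} We claim that
\begin{equation}\label{shift}
\|u(t,\cdot)-\kappa^\lambda\Phi(t+\tau,\cdot)\|=o(t^{-1-\lambda}).
\end{equation}
Let $\tau<s<\tau+1$, and let $t_0$ be large, depending on $s$. By \eqref{asym}, $|A(t_0)-\kappa^\lambda|\le C(s-\tau)/t_0$, with $C$ independent of $s$. Hence
\[
\|A(t_0)\Phi(t+s,\cdot)-\kappa^\lambda\Phi(t+\tau,\cdot)\|\le C(s-\tau)t_0^{-1-\lambda}\qquad\text{for }t\ge t_0 .
\]
The function $v=A(t_0)\Phi(t+s,r)-u$ is nonnegative for $t\ge t_0$ by \eqref{up}. By the last display and \eqref{asym}, $v(3t_0,0)\le C(s-\tau)t_0^{-1-\lambda}$. For any fixed $K$, Harnack's inequality gives $v(2t_0,r)\le C_K(s-\tau)t_0^{-1-\lambda}$ for $r\le K\sqrt{2t_0}$. As $s-\tau$ is arbitrarily small, \eqref{shift} holds in the region $r\le K\sqrt t$.

For $r\ge K\sqrt t$ and large $t$, use \eqref{asym} and \eqref{sand} with $s=\tau+1$. They bound the difference in \eqref{shift} by
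\[
Ct^{-1-\lambda}\sup_{z\ge K/2}\big(P(z)+z|P'(z)|\big).
\]
Letting $K\to\infty$ proves \eqref{shift}.

Finally, $\partial_t\Phi(t,x)=t^{-1-\lambda}G(D^2P(x/\sqrt t))$ and $\|\partial_t^2\Phi(t,\cdot)\|\le Ct^{-2-\lambda}$. Taylor's formula, \eqref{cu} and \eqref{shift} give \eqref{exp}. By \eqref{prof}, $G(D^2P(0))=-\lambda$.
\end{proof}

\section{The Extension to Local Limit Theorems}\label{s4}

We now drop isotropy. Let $\mathcal P$ be a nonempty family of centered probability measures on $\R^d$ whose covariance matrices form a set $\Sigma$ as in Section \ref{s2}. This determines $G$, $\lambda$ and $P$. We assume that
\begin{equation}\label{mom}
\sup_{\rho\in\mathcal P}\int|z|^p\rho(dz)<\infty\qquad\text{for some }p>\max\{2,2\lambda\}.
\end{equation}
For $d\le2$ this only asks for $p>2$. For bounded $f$ define
\[
Tf(x)=\sup_{\rho\in\mathcal P}\int f(x+z)\,\rho(dz),
\]
with the upper integral if $f$ is not measurable. The operator $T$ is monotone and sublinear, and it commutes with translations and with adding constants. In particular $T^nf-T^ng\le T^n(f-g)$, and $T$ preserves moduli of continuity.

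For bounded Lipschitz $f$, $T^nf(x)$ is the sublinear expectation $\hat{\mathbb E}[f(x+X_1+\dots+X_n)]$ of an i.i.d.\ sum in Peng's sense. The function $T^nI_{B_r}$ is the value function of \cite{AZ}: the maximal probability that the controlled martingale lies in $B_r$ at time $n$.

\begin{notation}
Let $Z$ be the union of the supports of the measures in $\mathcal P$, and fix $\zeta\in Z$. Let $\Gamma$ be the closed subgroup generated by $Z-Z$. We call $\mathcal P$ nonlattice if $\Gamma=\R^d$. We say that $\mathcal P$ satisfies \textnormal{(E)} if there are $c>0$ and a ball $B$ of positive radius such that, for each $z\in B$, some $\rho\in\mathcal P$ has $\rho(\{z\})\ge c$.
\end{notation}

Condition (E) implies $\Gamma=\R^d$. In general $\Gamma$ spans $\R^d$ by ellipticity, so $\R^d/\Gamma$ is compact. Given $x_0$, put
\[
\Gamma_n=x_0-n\zeta+\Gamma .
\]
Each $\rho\in\mathcal P$ is carried by $\zeta+\Gamma$. Hence $f\le g$ on $\Gamma_n$ implies $Tf\le Tg$ on $\Gamma_{n+1}$.

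\begin{theorem}\label{main2}
Assume \eqref{mom}. Let $\phi\ge0$ be bounded with compact support, and suppose that $\phi$ is continuous or that \textnormal{(E)} holds. Then there is a continuous $\Gamma$-periodic function $L_\phi\ge0$ such that
\begin{equation}\label{llt}
\lim_{n\to\infty}\ \sup_{x\in\R^d}\Big|n^\lambda T^n\phi(x)-L_\phi(x+n\zeta)\,P\Big(\frac x{\sqrt n}\Big)\Big|=0 .
\end{equation}
Moreover, $L_\phi(x)>0$ if and only if $\phi$ does not vanish identically on $x+\Gamma$. In the nonlattice case $L_\phi$ is a constant.
\end{theorem}

We need four lemmas, proved in Subsections \ref{p3}--\ref{p6}. Write
\[
f^{[t]}(x)=t^{-\lambda}f(x/\sqrt t),\qquad W_q(x)=(1+|x|^2)^{-q/2}.
\]
The first lemma is a version, for unbounded steps, of the barrier construction in \cite[Section 3]{AZ}.

\begin{lemma}\label{stab}
Let $\max\{2,2\lambda\}<q\le p$ and $W=W_q$. There are $C,N_0,\delta>0$, depending only on $G$, $q$ and the bound in \eqref{mom}, such that for all integers $n\ge N\ge N_0$
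\[
T^{n-N}W^{[N]}\le CW^{[n]},\qquad |T^{n-N}P^{[N]}-P^{[n]}|\le CN^{-\delta}W^{[n]}.
\]
\end{lemma}

The second follows from the usual telescoping proof of Peng's central limit theorem; compare \cite{Peng,FPSS}.

\begin{lemma}\label{clt}
For bounded Lipschitz $g$, all $n\ge0$ and all $s\ge1$,
\[
\|T^ng-S_ng\|\le C\big(s^{-\alpha/2}\|g\|+\sqrt s\,\Lip(g)\big).
\]
\end{lemma}

The third says that every control can reach a large ball, and that some control can reach a small one.

\begin{lemma}\label{hit}
\textnormal{(i)} There are $R,m\ge1$ and $\theta\in(0,1)$ such that $T^n(-I_{B_R})\le-\theta^nI_{B_{\theta n}}$ for all $n\ge m$.

\textnormal{(ii)} Given $r,\ep>0$, there are $k\ge1$, $b\in k\zeta+\Gamma$ and $c>0$ such that
\[
T^kI_{B_\ep(z)}(0)\ge c\qquad\text{for all }z\in b+(\Gamma\cap B_r).
\]
Under \textnormal{(E)} this also holds for $\ep=0$.
\end{lemma}

The fourth is the missing regularity statement. Call a family of functions $\R^d\to[0,1]$ \emph{admissible} if it has a common modulus of continuity. Under (E), call every such family admissible, continuous or not.

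\begin{lemma}\label{reg}
Let $\mathcal F$ be admissible and $\eta>0$. There is $n_0$ with the following property. For every $n\ge n_0$, every $f\in\mathcal F$ and every coset of $\Gamma$, there is $g:\R^d\to[0,1]$ such that $\Lip(g)\le C/\sqrt n$ and $|T^nf-g|\le\eta$ on that coset.
\end{lemma}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main2}}}]
Put $u_n=T^n\phi$. Fix $q$ with $\max\{2,2\lambda\}<q<p$, and let $W=W_q$. Lemma \ref{stab}, with exponent $p$, gives for $n\ge1$ and $|h|\le1$
\begin{equation}\label{apr}
0\le u_n\le C_0W_p^{[n]},\qquad |u_n(\cdot+h)-u_n|\le C_0\,\omega(|h|)\,W_p^{[n]}.
\end{equation}
The second bound applies when $\phi$ is continuous, with modulus $\omega$. So the functions $n^\lambda u_n/C_0$ form an admissible family. Fix $x_0$, and hence the cosets $\Gamma_n$.

\textbf{Step 1: Approximation along a subsequence.} Let $\eta>0$. We find a compactly supported Lipschitz function $g\ge0$ and infinitely many $N$ such that
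\begin{equation}\label{st1}
|u_N-g^{[N]}|\le\eta W^{[N]}\qquad\text{on }\Gamma_N .
\end{equation}
Choose $K$ with $C_0W_p\le\eta W/2$ outside $B_K$, and let $\eta'=\frac\eta4\min_{B_{K+1}}W$. Apply Lemma \ref{reg} to $u_{2n}=T^nu_n$. For all large even $N$ it gives functions $g_N\ge0$, uniformly bounded and uniformly Lipschitz, with $|u_N-g_N^{[N]}|\le\eta'N^{-\lambda}$ on $\Gamma_N$. A subsequence converges locally uniformly. Multiply its limit by a Lipschitz cutoff between $I_{B_K}$ and $I_{B_{K+1}}$. The product $g$ satisfies \eqref{st1} for large $N$ in the subsequence.

\textbf{Step 2: Convergence on the cosets $\Gamma_n$.} Since $g\le C_gP$, comparison gives $S_{j-1}g\le C_gP^{[j]}$. Also $P/W\to0$ at infinity. So Theorem \ref{AT} provides $L_\eta\ge0$ and an integer $j$ with
\[
|S_{j-1}g-L_\eta P^{[j]}|\le\eta W^{[j]}.
\]
By Lemma \ref{clt} and scaling,
\[
\|T^{(j-1)N}g^{[N]}-(S_{j-1}g)^{[N]}\|=o(N^{-\lambda})\qquad\text{as }N\to\infty.
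\]
Both functions in this difference lie between $0$ and $C_g'W_p^{[jN]}$, and $W_p/W\to0$ at infinity. Hence for large $N$
\begin{equation}\label{st2}
|T^{(j-1)N}g^{[N]}-L_\eta P^{[jN]}|\le2\eta W^{[jN]}.
\end{equation}
Now propagate the errors in \eqref{st1} and \eqref{st2} by Lemma \ref{stab}. For all $n\ge jN$ we get
\[
|u_n-L_\eta P^{[n]}|\le C(\eta+L_\eta N^{-\delta})W^{[n]}\qquad\text{on }\Gamma_n,
\]
where $C$ does not depend on $\eta$, $g$, $j$ or $N$. Since $N$ can be arbitrarily large,
\[
\limsup_{n\to\infty}\ \sup_{x\in\Gamma_n}|n^\lambda u_n(x)-L_\eta P(x/\sqrt n)|\le C\eta .
\]
Evaluating at a bounded sequence of points $x_n\in\Gamma_n$ shows that $|L_{\eta_1}-L_{\eta_2}|\le C(\eta_1+\eta_2)$. So $L_\eta$ converges as $\eta\to0$ to a number $L_\phi(x_0)$, which depends only on $x_0+\Gamma$. This gives \eqref{llt} with the supremum restricted to $\Gamma_n$.

Under (E) there is only one coset. If $\phi$ is continuous, the second bound in \eqref{apr} shows that $L_\phi$ is continuous. The same bound, applied to a finite net of the compact group $\R^d/\Gamma$, shows that the convergence is uniform over cosets. This proves \eqref{llt}.

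\textbf{Step 3: Positivity.} If $\phi=0$ on $\Gamma_0$, then $u_n=0$ on $\Gamma_n$. Otherwise $\phi\ge c_1I_{B_\ep(z_0)}$ for some $z_0\in\Gamma_0$, $c_1>0$ and $\ep>0$, where $\ep=0$ is allowed under (E). By Lemma \ref{hit}(ii) with $r=R$, we have $u_k\ge c_1c$ on $\Gamma_k\cap B_R(z_0-b)$. Since $T^nf\ge-T^n(-f)$, Lemma \ref{hit}(i) gives
\[
u_{k+n}\ge c_1c\,\theta^n\qquad\text{on }\Gamma_{k+n}\cap B_{\theta n}(z_0-b),\quad n\ge m .
\]
For fixed $\eta>0$, the function $P^{[N]}-\eta W^{[N]}$ is negative outside a ball of radius $O(\sqrt N)$. So for each large $N$ there is $c_N>0$ with $u_N\ge c_N(P^{[N]}-\eta W^{[N]})$ on $\Gamma_N$. Lemma \ref{stab} now gives
\[
L_\phi(x_0)\ge c_N\big(1-C\eta-CN^{-\delta}\big).
\]
This is positive when $\eta$ is small and $N$ is large.
\end{proof}

The conjecture in \cite{AZ} asserts that, for some $L_r>0$,
\begin{equation}\label{conj}
n^\lambda T^nI_{B_r}(x)-L_rP(x/\sqrt n)\longrightarrow0
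\end{equation}
uniformly for $|x|\le K\sqrt n$, for every $K$.

\begin{corollary}\label{cor}
Assume \eqref{mom}.

\textnormal{(i)} If $\mathcal P$ is nonlattice, then \eqref{conj} holds uniformly on $\R^d$ for all but countably many $r>0$.

\textnormal{(ii)} Under \textnormal{(E)} it holds uniformly on $\R^d$ for every $r\ge0$. This applies to the family of all centered laws on a fixed ball of radius at least $\sqrt d$ with covariance between $\sigma^2I$ and $I$, where $\sigma<1$.

\textnormal{(iii)} If $\Gamma\ne\R^d$, then \eqref{conj} fails for all small $r>0$.
\end{corollary}

\begin{proof}
(i) The function $\ell(r)=\limsup_n n^\lambda T^nI_{B_r}(0)$ is finite, positive and nondecreasing. If $\psi$ is continuous and $I_{B_{r'}}\le\psi\le I_{B_{r''}}$, then $\ell(r')\le L_\psi\le\ell(r'')$. At a continuity point $r$ of $\ell$, squeeze $I_{B_r}$ between two such functions and apply Theorem \ref{main2}.

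(ii) The first claim is part of Theorem \ref{main2}. To check (E), let $\nu$ be uniform on the sphere of radius $\sqrt{d(1+\sigma^2)/2}$. For small $c>0$, the family contains $(1-2c)\nu+c(\delta_z+\delta_{-z})$ for every $z\in B_1$.

(iii) For small $r$ some coset $x_0+\Gamma$ misses $B_r$. Then $T^nI_{B_r}$ vanishes on $\Gamma_n$ for all $n$.
\end{proof}

For example, take the supremum over all real martingales with $M_0=0$, steps bounded by $1$ and conditional variances in $[\sigma^2,1]$. Then both $n^{\lambda_\sigma}\sup\mathbb P(|M_n|\le1)$ and $n^{\lambda_\sigma}\sup\mathbb P(M_n=0)$ converge to positive limits.

\begin{remark}
\textnormal{Exceptional radii occur in Corollary \ref{cor}(i). Let $d=1$. Let $\rho_0$ give masses $\frac14,\frac12,\frac14$ to $-1,0,1$, and let $\nu$ be the centered uniform law of variance $\frac12$. The family $\mathcal P=\{\rho_0,(1-\gamma)\rho_0+\gamma\nu\}$ is nonlattice for $0<\gamma<1$, with $\lambda=\frac12$ and $P(x)=e^{-x^2}$. Take $r=\frac12$. Using only $\rho_0$, the classical local limit theorem gives
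\[
\liminf_n\sqrt n\,T^nI_{B_r}(\tfrac12)\ge2/\sqrt\pi .
\]
A walk started at $0$ almost surely avoids $\frac12+\mathbb Z$. So $T^nI_{B_r}(0)=T^n\psi(0)$, where $\psi=I_{[-1/2,1/2)}$. Let $T_0$ be the operator of $\{\rho_0\}$, let $W=W_3$, and fix $\eta>0$. For large $N$, the classical local limit theorem and the tail bound in \eqref{apr} give
\[
T_0^N\psi\le\pi^{-1/2}P^{[N]}+\eta W^{[N]}.
\]
We have $\|T^N\psi-T_0^N\psi\|\le N\gamma$, and both functions vanish outside $B_{2N+1}$. So for small $\gamma$ the same bound holds for $T^N\psi$, with $2\eta$ in place of $\eta$. The constants of Lemma \ref{stab} do not depend on $\gamma$. Hence
\[
\limsup_n\sqrt n\,T^nI_{B_r}(0)\le\pi^{-1/2}+C(\eta+N^{-\delta}).
\]
This is less than $2/\sqrt\pi$ for suitable $\eta$, $N$ and $\gamma$, so \eqref{conj} fails.}
\end{remark}

\begin{remark}
\textnormal{The strict inequality in \eqref{mom} is needed. Let $\phi\ge0$ be continuous with compact support and $\phi(0)>0$.}

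\textnormal{For $d=1$ and $p=2$, take the laws $(1-k^{-2})\delta_0+\frac12k^{-2}(\delta_k+\delta_{-k})$, $k\ge1$. All have variance $1$, but $T\phi\ge\phi$. So $T^n\phi(0)$ does not decay.}

\textnormal{For $d\ge3$, take $N(0,I)$ together with the laws
\[
|z|^{-d}(\delta_z+\delta_{-z})+(1-2|z|^{-d})N(0,Q_z),\qquad|z|\ge3,
\]
where $Q_z$ is chosen to make the covariance $I$. Then $2\lambda=d$ and the moments of order $d$ are bounded. Since $T\phi(x)\ge\phi(0)|x|^{-d}$ for $|x|\ge3$, taking $n$ further Gaussian steps gives $T^{n+1}\phi(0)\ge c\,n^{-\lambda}\ln n$.}
\end{remark}

\section{Technical Proofs}\label{s5}

\subsection{Proof of Lemma \ref{tail}}\label{p1}

\textbf{Step 1: The profile.} With $e=x/|x|$,
\[
D^2P=P''\,e\otimes e+r^{-1}P'\,(I-e\otimes e).
\]
By \eqref{prof}, $P''<0$ wherever $P'=0$, including at $r=0$. So $P'$ has no first positive zero, and $P'<0$ on $(0,\infty)$.

Put $h=-P'/P>0$. Divide \eqref{prof} by $P$ and use the Lipschitz continuity of $G$ to get
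\[
G\big((h^2-h')\,e\otimes e\big)=\tfrac12rh-\lambda+O(h/r).
\]
If $r$ is large and $h\ge1$, the right side is positive, so the left side equals $\frac12(h^2-h')$. Thus for some $C_1$
\[
|h'-h(h-r)|\le C_1h\qquad\text{whenever $r$ is large and }h\ge1 .
\]
Suppose that $k=h-r-C_1\ge1$ at some large $r$. From then on $k'\ge hk-1\ge k^2$, so $h$ blows up at a finite point, which is impossible. Suppose instead that $h(r_1)<r_1-C_1-1$ at some large $r_1$. Then $h$ never reaches the level $r_1-C_1-1$ afterwards, because $h'<0$ at that level. So $h$ is bounded, contrary to the Gaussian decay of $P$. Hence $h=r+O(1)$.

\textbf{Step 2: The function $u$.} Since $\phi_j\le P/P(1+1/j)$, comparison gives the upper bound for $u$.

Take a Lipschitz function $\psi$ with $I_{B_{3/4}}\le\psi\le I_{B_1}$. Then $u(t,\cdot)\ge S_t\psi>0$ for $t>0$, and $u(0+,0)=1$. Fix $\bar t>0$ and a unit vector $e$. The function $S_t\psi$ is bounded below by a positive constant on $[0,\bar t]\times\partial B_{1/4}(e/2)$. On the set $|x-e/2|\ge\frac14$, $0<t\le\bar t$, the function $\Phi(t,x-e/2)$ is bounded, and it tends to zero uniformly as $t\to0$ and as $|x|\to\infty$. By comparison, $S_t\psi(x)\ge c\,\Phi(t,x-e/2)$ on this set. Taking $x=re$ and using Step 1,
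\[
\frac{u(\bar t,r)}{\Phi(\bar t,r)}\ge c\,\frac{P\big((r-\frac12)/\sqrt{\bar t}\,\big)}{P\big(r/\sqrt{\bar t}\,\big)}\longrightarrow\infty .
\]

\subsection{Proof of Lemma \ref{sturm}}\label{p2}

Suppose that $p_1,p_2,p_3$ are three such points. The strict signs persist if we increase $s$ slightly and then replace $u$ by $S_t\phi_j$ with $j$ large. So we may assume that
\[
w=S_t\phi_j-A\Phi(t+s,\cdot),\qquad s>0,\qquad j>A\Lip(\Phi(s,\cdot)).
\]
Now $w$ is continuous on $[0,\bar t]\times\R^d$, and it tends to zero as $|x|\to\infty$, uniformly in $t$. The function $w(0,r)$ increases on $[0,1]$, decreases on $[1,1+1/j]$, and is negative afterwards. Hence $\{r\ge0:w(0,r)>0\}$ is an interval.

Every connected component $D$ of $\{w>0\}$ in $[0,\bar t]\times\R^d$ meets $\{t=0\}$. Otherwise $e^{-t}w$ would attain a positive maximum over $\overline D$ at a point of $D$ with $t>0$. At that point $\partial_tw\ge w>0$ and $D^2w\le0$, which contradicts the linear equation for $w$. The same argument applies to $\{w<0\}$. Projecting by $x\mapsto|x|$, we can join each $p_i$ to $\{t=0\}$ by a path in $[0,\bar t]\times[0,\infty)$ on which $w$ keeps its strict sign.

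Join the paths from $p_1$ and $p_3$ through the interval above. This gives a path from $p_1$ to $p_3$ on which $w>0$. On the path from $p_2$ to its endpoint $p_4\in\{t=0\}$ we have $w<0$. Both paths lie in a rectangle $[0,\bar t]\times[0,K]$, on whose boundary $p_1,p_2,p_3,p_4$ occur in cyclic order. So the two paths meet, a contradiction.

\subsection{Proof of Lemma \ref{stab}}\label{p3}

\textbf{Step 1: One step of the walk.} Take $\alpha\le q-2$, and let $F$ be $P$ or $W$. We have $\|F\|_{C^{2,\alpha}(B_1(x))}\le CW(x)$ and $W(x+z)\le CW(x)(1+|z|)^q$. Treating $|z|\le1$ and $|z|>1$ separately gives
\[
\big|F(x+z)-F(x)-DF(x)\cdot z-\tfrac12z^{\mathsf T}D^2F(x)z\big|\le CW(x)\big(|z|^{2+\alpha}+|z|^q\big).
\]
Also $\partial_tF^{[t]}=-t^{-1}(\lambda F+\frac12x\cdot DF)^{[t]}$ and $|\partial_t^2F^{[t]}|\le Ct^{-2}W^{[t]}$. The measures in $\mathcal P$ are centered and satisfy \eqref{mom}, so for $t\ge1$
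\[
\big|TF^{[t]}-F^{[t+1]}-t^{-1}(\mathcal LF)^{[t]}\big|\le Ct^{-1-\alpha/2}W^{[t]}.
\]
At infinity, $\mathcal LW/W\to\lambda-q/2<0$. Choose $0<\delta\le\alpha/2$ with $4\delta<q/2-\lambda$. Then $\mathcal LW\le-4\delta W+KP$ on $\R^d$ for some $K$. Recall that $\mathcal LP=0$, and note that $|F^{[t+1]}-F^{[t]}|\le Ct^{-1}W^{[t]}$. For large $t$ we obtain
\begin{equation}\label{step}
\begin{aligned}
|TP^{[t]}-P^{[t+1]}|&\le C_1t^{-1-\delta}W^{[t+1]},\\
TW^{[t]}&\le\Big(1-\frac{3\delta}t\Big)W^{[t+1]}+\frac KtP^{[t+1]}.
\end{aligned}
\end{equation}

\textbf{Step 2: Iteration.} By \eqref{step} and sublinearity, $T^{n-N}W^{[N]}\le a_nP^{[n]}+b_nW^{[n]}$, where $a_N=0$, $b_N=1$ and
\[
a_{n+1}=a_n+\frac{Kb_n}n,\qquad b_{n+1}=\Big(1-\frac{3\delta}n\Big)b_n+C_1n^{-1-\delta}a_n .
\]
Put $A=K(1+1/\delta)$, and take $N_0$ so large that $C_1AN_0^{-\delta}\le2\delta$. We claim that $a_n\le A$ and $b_n\le(N/n)^\delta$. If this holds up to $n$, then
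\[
a_{n+1}\le KN^\delta\sum_{k\ge N}k^{-1-\delta}\le A,\qquad
b_{n+1}\le\Big(\frac Nn\Big)^\delta\Big(1-\frac\delta n\Big)\le\Big(\frac N{n+1}\Big)^\delta .
\]
Since $P\le CW$, the first assertion follows. The second follows from the first and \eqref{step}:
\[
|T^{n-N}P^{[N]}-P^{[n]}|\le\sum_{k=N}^{n-1}T^{n-k-1}|TP^{[k]}-P^{[k+1]}|\le C\sum_{k\ge N}k^{-1-\delta}\,W^{[n]}.
\]

\subsection{Proof of Lemma \ref{clt}}\label{p4}

Take $\alpha\le p-2$. Taylor's formula and \eqref{EK} give $\|TS_tg-S_{t+1}g\|\le Ct^{-1-\alpha/2}\|g\|$ for $t\ge1$. Since $T$ is a contraction in the supremum norm, summing over $t=s,\dots,s+n-1$ gives
\[
\|T^nS_sg-S_{s+n}g\|\le Cs^{-\alpha/2}\|g\|.
\]
Both $\|T^ng-T^nS_sg\|$ and $\|S_{s+n}g-S_ng\|$ are at most $\|S_sg-g\|\le C\sqrt s\,\Lip(g)$. The lemma follows.

\subsection{Proof of Lemma \ref{hit}}\label{p5}

(i) Let $g(x)=-(1-|x|)^+$. By the strong maximum principle, there is $c\in(0,1)$ with $S_tg\le-2c$ on $[1,2]\times B_2$. Apply Lemma \ref{clt} to $g(\cdot/R)\ge-I_{B_R}$, where $R$ is a large integer, and put $m=R^2$. This gives
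\[
T^n(-I_{B_R})\le-cI_{B_{2R}}\qquad\text{for }m\le n\le2m .
\]
Every point of $B_{(k+2)R}$ is within $2R$ of the center of a ball of radius $R$ contained in $B_{(k+1)R}$. Every $n\ge m$ is a sum of $k=\lfloor n/m\rfloor$ integers in $[m,2m]$. By induction and translation invariance, $T^n(-I_{B_R})\le-c^kI_{B_{(k+1)R}}$. Take $\theta=\min\{c,R/m\}$.

(ii) Let $Z_k\subset k\zeta+\Gamma$ be the set of sums of $k$ elements of $Z$. For $z\in Z_k$ we have $T^kI_{B_{\ep/2}(z)}(0)>0$, because $z$ lies in the support of a convolution of $k$ members of $\mathcal P$. Choose a finite set $F$ in the group generated by $Z-Z$ such that every point of $\Gamma\cap B_r$ is within $\ep/2$ of $F$. Write each $h\in F$ as $z_h-z_h'$ with $z_h,z_h'\in Z_{k_h}$. Put $k=\sum_hk_h$ and $b=\sum_hz_h'$. Then $b\in Z_k$ and $b+F\subset Z_k$, so we may take
\[
c=\min_{h\in F}T^kI_{B_{\ep/2}(b+h)}(0).
\]
Under (E), with its constant $c$ and ball $B$, we have $T^kI_{\{z\}}(0)\ge c^k$ for all $z\in kB$. For large $k$ this set contains a ball of radius $r$.

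\subsection{Proof of Lemma \ref{reg}}\label{p6}

Write $v_n=T^nf$. We prove the lemma with $6\eta$ in place of $\eta$. None of the constants below depends on $f\in\mathcal F$ or on the point $x_0$ that defines the cosets $\Gamma_n$.

By Lemma \ref{clt}, choosing first $s$ and then $r$ large, we can fix $r$ such that
\begin{equation}\label{slow}
\sup_n\|T^ng-S_ng\|\le\eta\qquad\text{whenever }0\le g\le1,\ \Lip(g)\le1/r .
\end{equation}
Choose $\ep\in(0,1]$ such that $|v_n(x)-v_n(x')|\le\eta$ for all $n$ whenever $|x-x'|\le\ep$. Under (E), take $\ep=0$. Let $R,m,\theta$ be as in Lemma \ref{hit}(i), and let $k,b,c$ be given by Lemma \ref{hit}(ii) for the radii $R+r$ and $\ep$. Put $\gamma=c\eta$ and $J=\lceil1/\gamma\rceil$. By Chebyshev's inequality we can choose $D\ge|b|+R+r+1$ such that
\[
T^kI_{\R^d\setminus B_D}(0)\le\gamma .
\]

\textbf{Step 1: Every large box contains a ball on which $v$ is almost constant.} Let $n\ge0$ and $x_1\in\Gamma_{n+Jk}$. We claim that there are $n_2\in[n,n+Jk]$ and $x_2\in B_{JD}(x_1)$ such that
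\begin{equation}\label{hole}
v_{n_2}\text{ oscillates by at most }3\eta\text{ on }\Gamma_{n_2}\cap B_{R+r}(x_2).
\end{equation}
Start at $(n+Jk,x_1)$. From the current point $(n',x')$, move to $(n'-k,x'')$ if there is $x''\in\Gamma_{n'-k}\cap B_D(x')$ with $v_{n'-k}(x'')<v_{n'}(x')-\gamma$. Since $0\le v\le1$, this procedure stops after at most $J-1$ moves. At the final point $(n',x')$ put $\iota=v_{n'}(x')-\gamma$ and $n_2=n'-k$. Then
\[
v_{n_2}\ge\iota\qquad\text{on }\Gamma_{n_2}\cap B_D(x').
\]
Let $z\in b+(\Gamma\cap B_{R+r})$, so that $x'+z\in\Gamma_{n_2}$. Put $\beta=(v_{n_2}(x'+z)-\iota-\eta)^+$. By the choice of $\ep$,
\[
v_{n_2}\ge\iota+\beta I_{B_\ep(x'+z)}-I_{\R^d\setminus B_D(x')}\qquad\text{on }\Gamma_{n_2}.
\]
Apply $T^k$ and evaluate at $x'$. This gives $\iota+\gamma\ge\iota+c\beta-\gamma$, so $\beta\le2\eta$. Thus $\iota\le v_{n_2}(x'+z)\le\iota+3\eta$, and \eqref{hole} holds with $x_2=x'+b$.

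\textbf{Step 2: Increments become small everywhere.} Fix $h\in\Gamma\cap B_r$, and put
\[
w_n=v_n(\cdot+h)-v_n,\qquad\mu_n=\sup_{\Gamma_n}w_n\le1 .
\]
Translation invariance and sublinearity give $w_{n+1}\le Tw_n$, so $\mu_n$ is nonincreasing. Let $R_\Gamma$ be such that every ball of radius $R_\Gamma$ meets every coset. Choose an integer $M\ge m$ with $\theta M\ge R_\Gamma+JD$, and put $M'=M+Jk$.

Suppose that $\mu_n\ge4\eta$, and let $x\in\Gamma_{n+M'}$. Apply Step 1 with a point $x_1\in\Gamma_{n+Jk}\cap B_{R_\Gamma}(x)$. By \eqref{hole}, $w_{n_2}\le3\eta$ on $\Gamma_{n_2}\cap B_R(x_2)$. Hence
\[
w_{n_2}\le\mu_n-\eta I_{B_R(x_2)}\qquad\text{on }\Gamma_{n_2}.
\]
We have $|x-x_2|\le\theta M$, and the remaining time $n+M'-n_2$ lies in $[M,M']$. Lemma \ref{hit}(i) therefore gives $w_{n+M'}(x)\le\mu_n-\eta\theta^{M'}$. Since $x$ was arbitrary,
\[
\mu_{n+M'}\le\mu_n-\eta\theta^{M'}\qquad\text{whenever }\mu_n\ge4\eta .
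\]
So there is $N\ge1$, independent of $f$, $x_0$ and $h$, with $\mu_N\le4\eta$. In other words,
\begin{equation}\label{flat}
|v_N(x)-v_N(x')|\le4\eta\qquad\text{for }x,x'\in\Gamma_N\text{ with }|x-x'|\le r .
\end{equation}

\textbf{Step 3: Passage to the scale $\sqrt n$.} Define
\[
g_0(x)=\min\Big\{1,\ \inf_{z\in\Gamma_N}\Big(v_N(z)+\frac{|x-z|}r\Big)\Big\}.
\]
Then $0\le g_0\le1$ and $\Lip(g_0)\le1/r$. By \eqref{flat}, $v_N-4\eta\le g_0\le v_N$ on $\Gamma_N$. For $n\ge2N$ put $g=S_{n-N}g_0$. By \eqref{slow}, $|v_n-g|\le6\eta$ on $\Gamma_n$. By \eqref{EK}, $\Lip(g)\le C/\sqrt n$. Every coset equals $\Gamma_n$ for a suitable $x_0$, so the proof is complete.

\end{document}
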